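# Near-optimal distributed α-fair packing for every α

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the distributed round complexity of α-fair packing with relative error ε is $\widetilde\Theta\big(1/\sqrt{\epsilon(\alpha+\epsilon)}\big)$ for all $0\le\alpha\le1/\epsilon$. For fixed $\alpha>0$ this is $\widetilde\Theta(\epsilon^{-1/2})$. The best previous upper bounds were $\widetilde O(\epsilon^{-2})$ for $0<\alpha<1$ and $\widetilde O(\epsilon^{-1})$ for $\alpha\ge1$. Our algorithm is deterministic, does linear work per round, and has no dependence on the width of the matrix. The lower bound holds on paths, even for randomized algorithms with unbounded messages.

## 1. Problem and results

Let $A\in\mathbb R_{\ge0}^{m\times n}$ have no zero row or column, and let $w\in\mathbb R^n_{>0}$. Put $f_\alpha(u)=u^{1-\alpha}/(1-\alpha)$ for $\alpha\ne1$, and $f_1(u)=\ln u$. The α-fair packing problem is
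$$\max_{x\in P}\ F(x)=\sum_j w_jf_\alpha(x_j),\qquad P=\{x\ge0:\ Ax\le\mathbf 1\}.$$
Let $x^*$ be optimal, and set
$$F^*=F(x^*),\qquad V=\sum_jw_j(x_j^*)^{1-\alpha}.$$
Thus $V=(1-\alpha)F^*$ for $\alpha\neq1$, and $V=\|w\|_1$ for $\alpha=1$. Call $x$ **ε-optimal** if $x\in P$ and $F^*-F(x)\le\epsilon V$. For $w=\mathbf 1$, this is the error measure in the main theorem of Diakonikolas, Fazel and Orecchia [DFO].

Let $\Delta\ge2$ bound the number of nonzeros in each row and column; $\Delta=\max\{m,n,2\}$ is always valid. Write $L=\ln(\Delta/\epsilon)$, and write $i\sim j$ if $A_{ij}>0$. The width $\rho$ is the ratio of the largest to the smallest nonzero entry of $A$.

We use the distributed model of [MSZ, DFO, CMP]. Agent $j$ knows $w_j$, column $j$ of $A$, and the parameters $\alpha,\epsilon,\Delta$. In one round each agent posts a number $x_j\ge0$ and learns $(Ax)_i$ for all $i\sim j$. As in [CMP], only the output has to be feasible. Arithmetic, including powers and exponentials, is exact.

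### Previous results

Marašević, Stein and Zussman [MSZ] gave the first algorithm for general α with polylogarithmic dependence on the width. The best bounds known to me are below.

| Range | Previous bound | This paper |
|---|---|---|
| $0<\alpha<1$ | $O\Big(\frac{\log(n\rho)\log(mn\rho/\epsilon)}{(1-\alpha)^3\epsilon^2}\Big)$ [DFO] | $\widetilde O(\min\{(\alpha\epsilon)^{-1/2},\epsilon^{-1}\})$ |
| $\alpha=1$ | $\widetilde O(1/\epsilon)$ [CMP], improving $\widetilde O(1/\epsilon^2)$ [DFO] | $O(L/\sqrt\epsilon+L^2)$ |
| $\alpha>1$ | $\widetilde O(\max\{\alpha^3,\frac1{\alpha-1}\}/\epsilon)$ [DFO] | $O(L/\sqrt{\alpha\epsilon}+L^2)$ |
| $\alpha=0$ | $O(\log n\log(mn/\epsilon)/\epsilon)$ matrix-vector products [DK] | $O(L\log\Delta/\epsilon)$ |

Criado, Martínez-Rubio and Pokutta [CMP] state their bound as $\widetilde O(n/\epsilon')$ for additive error $\epsilon'=n\epsilon$. They leave the extension to $\alpha\ne1$ open.

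The packing LP algorithm of Diakonikolas and Kornowski [DK] is parallel and uses global operations on simplices. They also cite a November 2026 manuscript, *Accelerated parallel algorithms for packing linear programming*, which I have not seen. I claim no novelty for the $1/\epsilon$ rate at $\alpha=0$. It is recovered here using only local communication.

### New results

**Theorem 1 (upper bound).** Let $0<\epsilon\le1/2$ and $0\le\alpha\le1/\epsilon$. A deterministic distributed algorithm finds an ε-optimal solution in
$$O\left(L^2+L\cdot\min\left\{\sqrt{\frac{\ln\Delta}{\alpha\epsilon}},\ \frac{\ln\Delta}{\epsilon}\right\}\right)$$
rounds, each with $O(\operatorname{nnz}(A))$ total work. In particular, it uses $O\big(L^2/\sqrt{\epsilon(\alpha+\epsilon)}\big)$ rounds. For $\alpha>0$, the number of rounds is also
$$O\big(L/\sqrt{\alpha\epsilon}+(1+1/\alpha)L^2\big).$$
All implied constants are absolute.

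This parameter range contains the range $\epsilon\le\min\{\frac12,\frac1{10|\alpha-1|}\}$ of [DFO].

**Theorem 2 (lower bound).** Let $\alpha\ge0$ and $\epsilon>0$. Suppose a $T$-round algorithm returns an ε-optimal solution with probability greater than $1/2$ on every instance with $w=\mathbf 1$, $\rho=1$ and $\Delta=2$. Then
$$T\ge\frac1{32\sqrt{\epsilon(\alpha+\epsilon)}}-3.$$
This holds even if agents know $m$ and $n$, have identifiers and shared randomness, and exchange arbitrary messages whenever they share a constraint.

The algorithm also solves the Lagrangian dual $D$, defined in Section 2.

**Corollary 3.** For $\epsilon\le1/2$ and $1/2<\alpha\le1/\epsilon$, one can find $y\ge0$ with $D(y)\le\min D+\epsilon V$ in $O(L/\sqrt{\alpha\epsilon}+L^2)$ iterations of linear work.

For $\alpha=1$, $D(y)$ is, up to a constant, the Poisson negative log-likelihood $\|y\|_1-\sum_jw_j\ln(A^\top y)_j$. For comparison, the multiplicative gradient method has the bound $O(\log m/\epsilon)$ for this problem [Z].

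### Method and credit

We apply the accelerated Bregman scheme of Auslender and Teboulle [AT], in the tradition of Nesterov [N], to the dual. We use the entropy, put a floor under the dual variables (the *prices*), and average the primal responses. Primal averaging and floors are standard; see [N] and [DK], respectively.

The usual analysis fails because the dual has no useful global smoothness constant. Two new facts replace smoothness.

1. **Prices rise slowly, even with very large step sizes** (Lemma 7). A constraint can become overloaded only gradually. A large overload must therefore have lasted a long time, and would have pushed the price out of its possible range. This is a discrete version of Landau's argument that bounds a derivative using bounds on the function and its second derivative.
2. **This one-sided control is enough** (Lemma 8). Where local smoothness fails, the error is paid for by the Bregman divergence that the usual proof discards when it invokes convexity.

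## 2. The algorithm

**Normalization.** Let $c_j=\max_iA_{ij}$. Agent $j$ replaces $x_j$, $A_{ij}$, $w_j$ by $c_jx_j$, $A_{ij}/c_j$, $c_j^{\alpha-1}w_j$. This preserves $Ax$, $V$ and all optimality gaps. So assume every column has maximum entry 1. Then
$$\Delta^{-1}\mathbf 1\in P,\qquad x_j\le\max_i(Ax)_i\quad\text{for all }x\ge0.\tag{1}$$

Until Section 3.6, assume
$$\alpha_0:=\epsilon/\ln(e\Delta)\le\alpha\le1/\epsilon,\qquad\text{and put } p=1/\alpha.$$

**The dual.** For $u>0$ define
$$X_j(u)=(w_j/u)^p,\qquad h_j(u)=\max_{\xi>0}\{w_jf_\alpha(\xi)-u\xi\}.$$
The maximum is attained at $\xi=X_j(u)$. Hence $h_j'=-X_j$, and $h_j''(u)=pX_j(u)/u$ is positive and decreasing. For vectors put
$$X(s)=(X_j(s_j))_j,\qquad h(s)=\sum_jh_j(s_j),\qquad D(y)=\|y\|_1+h(A^\top y).$$

Since $f_\alpha'(0+)=\infty$, we have $x^*>0$. The KKT conditions give $y^*\ge0$ with
$$x^*=X(A^\top y^*),\qquad\|y^*\|_1=\langle y^*,Ax^*\rangle=V,\qquad D(y^*)=\min_{y\ge0} D(y)=F^*.\tag{2}$$

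**Initialization.** In one round, agent $j$ posts $w_j^p$. For each $i\sim j$ it thereby learns
$$r_i=\Big(\sum_kA_{ik}w_k^p\Big)^\alpha\qquad\text{and}\qquad\delta_i=\epsilon r_i/\Delta^2.$$
Set $z_0=\delta$, and define $s_0$ and a constant $g$ by
$$\begin{aligned}s_{0,j}&=\Delta^\alpha w_j,& g&=\Delta^\alpha-1&&\text{if }\alpha\le1/2,\\ s_{0,j}&=\max_{i\sim j}r_i,& g&=\Delta^3&&\text{if }\alpha>1/2.\end{aligned}$$

**Step sizes.** Let $\Lambda=\lceil36L\rceil\ge50$, $\kappa=1/(160\Lambda)$ and $H_0=\Lambda/g$. For $t\ge0$ define
$$\sigma_t=\min\Big\{\frac\kappa{1+p},\sqrt{\frac\kappa{pH_t}}\Big\},\qquad\eta_t=\sigma_tH_t,\qquad H_{t+1}=H_t+\eta_t,\qquad\tau_t=\frac{\eta_t}{H_{t+1}}.$$
Let $T$ be the first index with $W:=H_T-H_0\ge\Lambda/\epsilon$.

The sequence $\sigma_t$ is nonincreasing, $\eta_t$ is nondecreasing, and $\tau_t\le\sigma_t$. Moreover,
$$(1+p)\sigma_t\le\kappa,\qquad p\sigma_t\eta_t\le\kappa,\qquad\eta_{t+1}\le(1+\sigma_t)\eta_t,\qquad1-\tau_t=\frac1{1+\sigma_t}\ge e^{-\sigma_t}.\tag{3}$$

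**Iteration.** For $t=0,\dots,T-1$:
$$\begin{aligned}
\hat s_t&=(1-\tau_t)s_t+\tau_tA^\top z_t,\\
x_t&=X(\hat s_t),\\
z_{t+1,i}&=\max\big\{\delta_i,\ z_{t,i}\exp\big(\eta_t((Ax_t)_i-1)\big)\big\},\\
s_{t+1}&=(1-\tau_t)s_t+\tau_tA^\top z_{t+1}.
\end{aligned}$$

**Output** $\bar x/(1+\epsilon)$, where $\bar x=W^{-1}\sum_{t<T}\eta_tx_t$.

Agent $j$ stores $s_{t,j}$, its running average, and a copy of $z_{t,i}$ for each $i\sim j$. Each iteration therefore takes one round and $O(\operatorname{nnz}(A))$ work.

## 3. Proof of Theorem 1

### 3.1 The starting point

**Lemma 4.** We have $\|\delta\|_1\le\epsilon V$, $X(s_0)\in P$, and
$$G_0:=h(s_0)+\langle s_0,x^*\rangle-F^*\le gV.$$
If $\alpha>1/2$, then also $h(s_0)\le F^*$ and $\|s_0\|_1\le gV$.

*Proof.* By (2), $w_j^p=x_j^*(A^\top y^*)_j^p$. Since $(Ax^*)_i\le1$,
$$r_i\le\max_{j\sim i}(A^\top y^*)_j\le\sum_{j\sim i}\sum_{k\sim j}y_k^*.$$
Summing over $i$ gives $\|r\|_1\le\Delta^2V$, so $\|\delta\|_1\le\epsilon V$. Note also that $x^*\le\mathbf 1$ by (1).

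Suppose $\alpha\le1/2$. Then $X(s_0)=\Delta^{-1}\mathbf 1\in P$, and $h(s_0)=\alpha F(X(s_0))\le\alpha F^*$. Also $\langle s_0,x^*\rangle=\Delta^\alpha\sum_jw_jx_j^*\le\Delta^\alpha V$. Hence $G_0\le\Delta^\alpha V-(1-\alpha)F^*=gV$.

Suppose $\alpha>1/2$. Then $(AX(s_0))_i\le\sum_jA_{ij}w_j^p/r_i^p=1$, so $h(s_0)\le F(X(s_0))\le F^*$. Hence $G_0\le\|s_0\|_1\le\Delta\|r\|_1\le\Delta^3V$. ∎

### 3.2 Prices rise slowly

Define the load $\ell_i(s)=(AX(s))_i$. It is convex and nonincreasing in $s$, and homogeneous of degree $-p$. Put
$$\phi_{t,i}=\eta_t(\ell_i(s_t)-1),\qquad\hat\phi_{t,i}=\eta_t(\ell_i(\hat s_t)-1).$$
The price update reads $z_{t+1,i}=\max\{\delta_i,z_{t,i}e^{\hat\phi_{t,i}}\}$. Since $e^{2/5}<3/2$ and $z_t\ge\delta$,
$$\hat\phi_{t,i}\le\tfrac25\quad\Longrightarrow\quad z_{t+1,i}\le\tfrac32z_{t,i}.\tag{4}$$

**Lemma 5 (price range).** Let $t\le T$, and suppose $\hat\phi_{k,i}\le2/5$ for all $k<t$ and all $i$. Then $z_t\le e^\Lambda\delta$.

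*Proof.* Let $R=\Delta/\epsilon\ge4$. We first record some crude bounds. We have $\epsilon\le p\le R$, $\Delta\le R/2$ and $1/\epsilon\le R/2$. Also $g\le R^3/8$ and $1/g\le\max\{1,p/\ln2\}\le3R/2$. Therefore
$$1/\eta_0=\max\{160(1+p)g,\sqrt{160pg}\}\le25R^4.$$
For $k<T$ we have $H_{k+1}\le2(H_0+\Lambda/\epsilon)\le4\Lambda R$, and so
$$1/\tau_k\le100\Lambda R^5\le2\Lambda R^8.$$
For $k<t$, the hypothesis and (1) give $x_{k,j}\le1+2/(5\eta_0)\le R^6$.

Put $U_i=4\Lambda R^{16}r_i$, and suppose $z_{k,i}\ge U_i$ for some $k<t$. Split $(Ax_k)_i$ into two parts.

- If $A_{ij}\ge R^{-8}$, then $\hat s_{k,j}\ge\tau_kA_{ij}z_{k,i}\ge2r_i$. These columns contribute at most $\sum_jA_{ij}w_j^p/(2r_i)^p=2^{-p}$.
- The other columns contribute at most $\Delta R^{-8}R^6\le1/R$.

Since $1-2^{-p}\ge1-2^{-\epsilon}\ge\epsilon/2\ge1/R$, we get $(Ax_k)_i\le1$. Hence $z_{k+1,i}\le z_{k,i}$.

So a price at or above $U_i$ does not increase. By (4), a price below $U_i$ rises to at most $\frac32U_i$. As $z_{0,i}\le U_i$ and $r_i\le R^2\delta_i$,
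$$z_{t,i}\le\tfrac32U_i\le6\Lambda R^{18}\delta_i\le e^\Lambda\delta_i.$$
The last step uses $R^{18}\le e^{\Lambda/2}$ and $6\Lambda\le e^{\Lambda/2}$. ∎

**Lemma 6.** Fix a row $i$ and omit it from the notation.

(a) If $\phi_{t+1}\ge0$, then $\phi_t\ge(1-\kappa)\phi_{t+1}-\kappa$.

(b) If $\phi_t\le1/3$, then $\hat\phi_t\le2/5$.

(c) If $t\ge1$, $\phi_t\ge1/4$ and $\phi_{t-1}\le1/3$, then $\hat\phi_t\ge1/8$.

*Proof.* Let $q=1-\tau_t$. For $s'\in\{s_{t+1},\hat s_t\}$ we have $s'\ge qs_t$, so $\ell(s_t)\ge q^p\ell(s')$. By (3), $\eta_t(1-q^p)\le p\sigma_t\eta_t\le\kappa$. Thus
$$\phi_t\ge q^p\eta_t(\ell(s')-1)-\kappa.$$
Also by (3), $\eta_t\ge q\eta_{t+1}$ and $q^{p+1}\ge1-\kappa$. Taking $s'=s_{t+1}$ proves (a).

For (b), we may assume $\hat\phi_t\ge0$. Taking $s'=\hat s_t$ gives $\hat\phi_t\le(1/3+\kappa)/(1-\kappa)\le2/5$.

For (c), the identity $H_ts_t=H_{t-1}s_{t-1}+\eta_{t-1}A^\top z_t$ gives
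$$\hat s_t=s_t+\mu(s_t-s_{t-1}),\qquad\mu=\tau_t/\sigma_{t-1}\in[0,1].$$
By convexity, $\ell(\hat s_t)\ge(1+\mu)\ell(s_t)-\mu\ell(s_{t-1})$. Hence
$$\hat\phi_t\ge(1+\mu)\phi_t-\mu\frac{\eta_t}{\eta_{t-1}}\phi_{t-1}\ge\frac{1+\mu}4-\frac{\mu(1+\kappa)}3\ge\frac16-\frac\kappa3\ge\frac18.\qquad∎$$

**Lemma 7.** For all $t\le T$ and all $i$, we have $\phi_{t,i}\le1/3$. Consequently $z_{t+1}\le\frac32z_t$ for all $t<T$, and $z_T\le e^\Lambda\delta$.

*Proof.* Suppose not. Let $t\le T$ be the first time at which some row $i$ has $\phi_{t,i}>1/3$. By Lemma 6(b) and Lemma 5, $z_{t,i}\le e^\Lambda\delta_i$.

Let $N=10\Lambda=1/(16\kappa)$. The map $u\mapsto(1-\kappa)u-\kappa$ is increasing, and is at least $u-\frac43\kappa$ for $u\le1/3$. Applying Lemma 6(a) repeatedly gives
$$\phi_{t-k,i}\ge\tfrac13-\tfrac43k\kappa\ge\tfrac14\qquad\text{for }0\le k\le\min\{t,N\}.$$
Lemma 4 gives $\phi_{0,i}\le0$, so $t>N$.

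By the minimality of $t$, Lemma 6(c) applies at each of the times $t-N,\dots,t-1$. Therefore
$$z_{t,i}\ge e^{N/8}z_{t-N,i}>e^\Lambda\delta_i,$$
a contradiction. The consequences follow from Lemma 6(b), (4) and Lemma 5. ∎

### 3.3 A one-sided substitute for smoothness

Let $B_j(u,v)=h_j(u)-h_j(v)-h_j'(v)(u-v)$ be the Bregman divergence of $h_j$.

**Lemma 8.** Let $s,a>0$ and $0\le b\le\frac32a$. Let $\tau\in(0,1)$ satisfy $(1-\tau)^{p+1}\ge9/10$. Put $\hat s=(1-\tau)s+\tau a$ and $s^+=(1-\tau)s+\tau b$. Then
$$B_j(s^+,\hat s)-(1-\tau)B_j(s,\hat s)\le9p\tau^2X_j(s)\frac{(b-a)^2}a.$$

No bound on the ratio $a/s$ is assumed.

*Proof.* Put $M=p\tau^2X_j(s)$, and for $c\ge0$ put $\psi(c)=B_j((1-\tau)s+\tau c,\hat s)$. The left side of the claim equals $\psi(b)-(1-\tau)\psi(s)$.

The function $\psi$ is convex with $\psi(a)=\psi'(a)=0$. It is thus nonnegative, and nonincreasing on $[0,a]$. Its second derivative is nonincreasing and satisfies
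$$\psi''(c)\le\tau^2h_j''((1-\tau)s)\le\frac{10M}{9s}.$$

*Case 1: $a\le4s$.* Taylor's theorem gives
$$\psi(b)\le\frac{5M}{9s}(b-a)^2\le\frac{20}9M\frac{(b-a)^2}a.$$

*Case 2: $a>4s$ and $b\ge a/2$.* Let $d=|b-a|\le a/2$. Since $\psi''$ is nonincreasing, $\psi(a+d)\le\psi(a-d)$. Hence $\psi(b)\le\psi(a/2)$. Convexity on $[s,a]$ gives
$$\psi(a/2)\le\frac{a/2}{a-s}\psi(s)\le\frac23\psi(s)\le(1-\tau)\psi(s).$$
So the left side is at most 0.

*Case 3: $a>4s$ and $b<a/2$.* The left side is at most $\psi(0)-\psi(s)+\tau\psi(s)$. First,
$$\psi(0)-\psi(s)\le s|\psi'(0)|\le\tfrac{10}9Ma.$$
Second,
$$\psi(s)=\int_s^{\hat s}(v-s)\frac{pX_j(v)}v\,dv\le pX_j(s)(\hat s-s)\le pX_j(s)\tau a,$$
so $\tau\psi(s)\le Ma$. The total is at most $\frac{19}9Ma$. Since $a\le4(b-a)^2/a$, this is at most $9M(b-a)^2/a$. ∎

### 3.4 Accuracy

For every vector $u>0$, the relation $x_t=X(\hat s_t)$ gives the identity
$$h(u)=F(x_t)-\langle x_t,u\rangle+\sum_jB_j(u_j,\hat s_{t,j}).$$
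Apply it at $s_{t+1}$ and at $s_t$, and use $H_{t+1}s_{t+1}-H_ts_t=\eta_tA^\top z_{t+1}$. This gives
$$H_{t+1}h(s_{t+1})-H_th(s_t)=\eta_tF(x_t)-\eta_t\langle Ax_t,z_{t+1}\rangle+E_t,\tag{5}$$
where
$$E_t=H_{t+1}\sum_j\big[B_j(s_{t+1,j},\hat s_{t,j})-(1-\tau_t)B_j(s_{t,j},\hat s_{t,j})\big].$$

**Bounding $E_t$.** Let $a=A^\top z_t$, $b=A^\top z_{t+1}$ and $\chi_i=(z_{t+1,i}-z_{t,i})^2/z_{t,i}$. By Cauchy–Schwarz,
$$(b_j-a_j)^2/a_j\le\sum_iA_{ij}\chi_i.$$
Lemma 7 gives $b\le\frac32a$, and (3) gives $(1-\tau_t)^{p+1}\ge1-\kappa$. So Lemma 8 applies to every column, and
$$E_t\le9p\tau_t\eta_t\sum_i\ell_i(s_t)\chi_i=9\sum_ip\tau_t(\eta_t+\phi_{t,i})\chi_i\le12\kappa\sum_i\chi_i\le\frac13\sum_i\chi_i.$$
The second inequality uses (3) and $\phi_{t,i}\le1/3$.

For $0<v\le\frac32u$, Taylor's theorem gives $(v-u)^2/(3u)\le v\ln(v/u)-v+u$. Moreover,
$$z_{t+1,i}\ln\frac{z_{t+1,i}}{z_{t,i}}\le\eta_tz_{t+1,i}\big((Ax_t)_i-1\big)+\eta_t\delta_i.$$
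Indeed, if $z_{t+1,i}>\delta_i$, equality holds without the last term. If $z_{t+1,i}=\delta_i$, the left side is nonpositive and the right side is nonnegative. Combining these bounds,
$$E_t\le\eta_t\langle Ax_t-\mathbf 1,z_{t+1}\rangle+\eta_t\|\delta\|_1+\|z_t\|_1-\|z_{t+1}\|_1.$$

**Summation.** Insert this into (5) and sum over $t<T$. Use the concavity of $F$, together with $z_T\ge z_0$ and $\|\delta\|_1\le\epsilon V$. Writing $\bar z=W^{-1}\sum_{t<T}\eta_tz_{t+1}$, we obtain
$$H_Th(s_T)+W\|\bar z\|_1\le H_0h(s_0)+WF(\bar x)+W\epsilon V.\tag{6}$$

We have $h(s_T)\ge F^*-\langle s_T,x^*\rangle$, $H_Ts_T=H_0s_0+WA^\top\bar z$ and $Ax^*\le\mathbf 1$. So the left side of (6) is at least $H_TF^*-H_0\langle s_0,x^*\rangle$. Lemma 4 gives $H_0G_0\le\Lambda V\le\epsilon WV$. Hence
$$F(\bar x)\ge F^*-\epsilon V-H_0G_0/W\ge F^*-2\epsilon V.\tag{7}$$

**Feasibility.** The price update and Lemma 7 give
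$$W\big((A\bar x)_i-1\big)=\sum_{t<T}\hat\phi_{t,i}\le\ln(z_{T,i}/\delta_i)\le\Lambda.$$
So $A\bar x\le(1+\epsilon)\mathbf 1$, and the output $\bar x/(1+\epsilon)$ lies in $P$.

**The final scaling.** For $\alpha=1$, dividing by $1+\epsilon$ costs $V\ln(1+\epsilon)\le\epsilon V$. For $\alpha\ne1$, it multiplies $F$ by $\lambda=(1+\epsilon)^{\alpha-1}$, and $\lambda\le e$ because $\alpha\epsilon\le1$. By (7), the gap of the output is then at most
$$(1-\lambda)F^*+2\lambda\epsilon V=V\int_1^{1+\epsilon}u^{\alpha-2}\,du+2\lambda\epsilon V\le3e\,\epsilon V.$$
In both cases the output is $9\epsilon$-optimal.

### 3.5 Number of rounds

We have $H_{T-1}<H_0+\Lambda/\epsilon=H_0(1+g/\epsilon)$. So over the first $T-1$ steps, $\ln H_t$ grows by at most $\ln(1+g/\epsilon)$, and $\sqrt{H_t}$ grows by at most $\sqrt{\Lambda/\epsilon}$.

A step with $\sigma_t=\kappa/(1+p)$ increases $\ln H_t$ by at least $\kappa/(2(1+p))$. Any other step increases $\sqrt{H_t}$ by at least $\eta_t/(3\sqrt{H_t})=\frac13\sqrt{\kappa/p}$. Therefore
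$$T=O\Big(\frac L{\sqrt{\alpha\epsilon}}+\Big(1+\frac1\alpha\Big)L\ln\Big(1+\frac g\epsilon\Big)\Big).\tag{8}$$

Since $g\le\Delta^3$, this is $O(L/\sqrt{\alpha\epsilon}+(1+1/\alpha)L^2)$.

For $\alpha\le1/2$ we also have $g\le\Delta^\alpha\alpha\ln\Delta$. Using $\ln(1+u)\le\sqrt u$,
$$\frac1\alpha\ln\Big(1+\frac g\epsilon\Big)\le\ln\Delta+\frac1\alpha\ln\Big(1+\frac{\alpha\ln\Delta}\epsilon\Big)\le\ln\Delta+\sqrt{\frac{\ln\Delta}{\alpha\epsilon}}.$$
Thus $T=O\big(L^2+L\sqrt{\ln\Delta/(\alpha\epsilon)}\big)$ throughout $\alpha_0\le\alpha\le1/\epsilon$. In this range the square root is $O(\ln\Delta/\epsilon)$. This gives the round bounds of Theorem 1 for $\alpha\ge\alpha_0$.

### 3.6 The range $0\le\alpha<\alpha_0$

Normalize the instance for the given α. Then run the algorithm on the resulting $(A,w)$ with exponent $\alpha_0<0.3$, and let $x\in P$ be its output.

This takes $O(L^2+L\ln\Delta/\epsilon)$ rounds. It meets the round bounds of Theorem 1 because those bounds are nonincreasing in α.

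For the accuracy, let $S_a(x)=\sum_jw_jx_j^{1-a}$. We claim that $S_\alpha(x)\ge(1-20\epsilon)V$. We may assume $\epsilon<1/20$, since otherwise the claim is trivial.

On $P\subseteq[0,1]^n$ we have $S_{\alpha_0}\ge S_\alpha$. Section 3.4 therefore gives
$$S_{\alpha_0}(x)\ge(1-9\epsilon)\max_PS_{\alpha_0}\ge(1-9\epsilon)V.$$
By (1), $\|w\|_1\le\Delta V$. Let $q=(1-\alpha)/(1-\alpha_0)\in[1,1+2\alpha_0]$. Jensen's inequality gives
$$S_\alpha(x)\ge\|w\|_1^{1-q}S_{\alpha_0}(x)^q\ge(1-9\epsilon)^2\Delta^{-2\alpha_0}V\ge(1-20\epsilon)V.$$
Hence $F^*-F(x)\le20\epsilon V/(1-\alpha)\le30\epsilon V$.

In every case the output is $30\epsilon$-optimal. Running the algorithm with $\epsilon/30$ in place of ε proves Theorem 1. ∎

### 3.7 Proof of Corollary 3

For each $j$ choose a row $i(j)$ with $A_{i(j),j}=1$. Put
$$y_0=\sum_js_{0,j}\,e_{i(j)},\qquad y=(H_0y_0+W\bar z)/H_T.$$
Then $A^\top y_0\ge s_0$, so $A^\top y\ge s_T$ and $h(A^\top y)\le h(s_T)$.

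Lemma 4 gives $h(s_0)\le F^*$ and $H_0\|y_0\|_1\le\Lambda V\le\epsilon WV$. By (2) and $A\bar x\le(1+\epsilon)\mathbf 1$,
$$F(\bar x)\le h(A^\top y^*)+\langle y^*,A\bar x\rangle\le F^*+\epsilon V.$$
Substituting these bounds into (6) gives $D(y)\le F^*+3\epsilon V$. Replace ε by $\epsilon/3$ and apply (8). ∎

## 4. Proof of Theorem 2

We use the standard indistinguishability method for local algorithms [Li]. On a path of odd length, beating the uniform allocation requires the middle agent to know the parity of its position.

Let $Q=1/(16\sqrt{\epsilon(\alpha+\epsilon)})$. The claim is $T\ge Q/2-3$, so assume $Q>6$. Let $n=2k+1$ be the largest odd integer that is at most $Q$. Consider two instances with $w=\mathbf 1$.

- **Instance I** has the constraints $x_i+x_{i+1}\le2$ for $1\le i\le n-1$.
- **Instance II** replaces the last of these by $x_n+x_1\le2$.

All nonzero matrix entries equal $1/2$, so $\rho=1$ and $\Delta=2$. Both instances are paths on $n$ agents, so they have the same $F^*$ and $V$. Write $f=f_\alpha$.

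**The uniform allocation is not ε-optimal.** Let $d=1/(2(1+\alpha n))$. Bernoulli's inequality gives $(1-d)^{1+\alpha}\ge1/2$, so $|f''|\le2\alpha$ on $[1-d,1+d]$. In Instance I, give $1+d$ to the odd agents and $1-d$ to the even agents. This is feasible, and Taylor's theorem gives
$$F^*-nf(1)\ge d-n\alpha d^2\ge\frac1{4(1+\alpha n)}.$$

Next, $V\le2n$. For $\alpha\le1$ this follows from $x^*_j\le2$, and for $\alpha>1$ from $F^*\ge nf(1)$. Since $n\le Q$, we have $8n\epsilon(1+\alpha n)\le\frac12+\frac1{32}<1$. Consequently
$$F^*-nf(1)>2n\epsilon\ge\epsilon V.\tag{9}$$

**A fast algorithm cannot beat the uniform allocation on both instances.** Suppose $T\le k-2$. The algorithm succeeds on each instance with probability greater than $1/2$, so some fixed choice of the random bits succeeds on both. Let $x$ and $x'$ be the resulting outputs on I and II.

The instances differ only at agents $1$, $n-1$ and $n$. All three are at distance at least $k-1$ from agent $k$. That agent therefore has the same view in both runs, so $x_k=x_k'$.

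Now consider the two sequences
$$(x_1,\dots,x_k,x'_{k+1},\dots,x'_{n-1})\qquad\text{and}\qquad(x'_n,x'_1,\dots,x'_k,x_{k+1},\dots,x_n).$$
Together they list every coordinate of $x$ and of $x'$ exactly once. Both have even length. Because $x_k=x_k'$, any two consecutive entries sum to at most 2.

Split each sequence into consecutive pairs. As $f$ is concave and increasing, each pair contributes at most $2f(1)$. Hence
$$F(x)+F(x')\le2nf(1).$$
By (9), one of $x$ and $x'$ is not ε-optimal, a contradiction. Therefore $T\ge k-1\ge Q/2-3$. ∎

**Scope.** Theorems 1 and 2 match up to a factor $O(\log^2(\Delta/\epsilon))$. For fixed $\alpha>0$ and Δ, they match up to $O(\log(1/\epsilon))$. Theorem 2 concerns local communication and does not apply to parallel algorithms with global aggregation. The fair covering problem of [DFO] is not treated here.
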